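\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\w}{\omega}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\PSp}{\mathsf{PSp}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\Span}{\mathrm{span}}

\title{Circular polygons and positivity in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burelle and Kirk that simple circular $2k$-gons with decreasing curvature form a connected component, homeomorphic to a ball, of the moduli space of generic circular $2k$-gons. Sending one edge to infinity turns such a polygon into a list of plane vectors with increasing slopes and positive weights. The proof uses only $2\times2$ symmetric matrices, gives global coordinates on the component, and applies equally to an odd number of edges.
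\end{abstract}

\maketitle

\section{Introduction}

A \emph{circular $n$-gon} is a closed curve on the Riemann sphere assembled from $n$ co-oriented arcs of circles, each tangent to the next. Such curves are acted on by M\"obius transformations and by \emph{radial translations}, which add one constant to the signed radii of all circles. An arc is allowed to shrink to a point.

Burelle and Kirk \cite{BK} introduced the moduli space of circular $n$-gons under these transformations. A polygon is \emph{generic} if no two non-adjacent vertices are contact elements of one co-oriented circle and no two non-adjacent arcs lie on tangent circles. It is \emph{simple} if it cannot be made to intersect itself by the transformations above. It has \emph{decreasing curvature} if the circles of any three pairwise non-adjacent arcs are nested in order, as measured by the Maslov index. For even $n$, the following is the main result of their paper \cite[Theorem 1.5]{BK}.

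\begin{thm}\label{thm:main}
Let $n\ge6$. The generic circular $n$-gons which are simple and have decreasing curvature form a connected component of the moduli space of generic circular $n$-gons. This component is homeomorphic to an open ball of dimension $2(n-5)$.
\end{thm}

The smaller values of $n$ need a convention. There are no nondegenerate polygons with $n\le3$. For $n=4,5$ the curvature condition is empty, and simple polygons come with two possible signs, exchanged by reversing the order of the vertices. One must then prescribe the sign, as is done in the form of the theorem proved in \cite[Section 5]{BK}. Theorem \ref{thm:cell} establishes that form for every $n\ge4$, and Proposition \ref{prop:necessary} shows that the sign is automatic when $n\ge6$.

The only earlier proof known to us is the one in \cite{BK}. It attaches $k$ oriented flags to a $2k$-gon and shows, by two computations with totally positive matrices, that the geometric conditions amount to positivity of these flags. It then invokes the theorem of Fock and Goncharov \cite{FG} on positive configurations of flags, together with a result of Lusztig \cite{Lus} on their degenerations.

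Our strategy is to parametrize the polygons directly. Once the last edge is sent to infinity, the circles not adjacent to it become symmetric $2\times2$ matrices, and consecutive matrices differ by a matrix of rank one. The polygon is therefore described by vectors $x_2,\dots,x_{n-1}\in\bR^2$ and real weights $m_3,\dots,m_{n-2}$. The symplectic products of its vertices are the coordinates of the $x_j$ and the sums
\[
\sum_{i<l<j}m_l\det(x_i,x_l)\det(x_l,x_j).
\]
Decreasing curvature makes the weights positive, and simplicity then makes the slopes of the vectors increase. These inequalities define the ball. Neither flags nor theorems on total positivity are used. We do not revisit the correspondence with flags in \cite{BK}, or its applications to Hitchin representations.

Several ingredients come from earlier work. The definitions and the sign criterion of Lemma \ref{lem:sign}, which we reprove, are from \cite{BK}. That circles of monotone curvature are nested because their differences add up inside a cone is the idea of the Tait--Kneser theorem \cite{Tait}, in the Lorentzian form given by Bor, Jackman and Tabachnikov \cite{BJT}. Writing the vertices of a Legendrian polygon as pairs $(x,Sx)$ is familiar in physics, as the three-dimensional version \cite[Section 5.2]{EHK} of the momentum twistors of Hodges \cite{Hod}. Related moduli spaces have been described by difference equations \cite{CO}, by friezes and cluster algebras \cite{MG}, and by polynomial quartic differentials \cite{TW}.

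The paper is organized as follows. Section \ref{sec:notation} fixes notation. Section \ref{sec:polygons} defines Legendrian polygons and their moduli space. Section \ref{sec:circles} recalls how they encode circular polygons and puts them in a normal form. Section \ref{sec:positivity} contains the proof of the theorem.

\section{Notation}\label{sec:notation}

We write $e_1,e_2$ for the standard basis of $\bR^2$, $x\cdot x'$ for the scalar product, and $[x,x']$ for the determinant. For $x=(a,b)$ put
\[
N(x)=\begin{pmatrix}b^2&-ab\\-ab&a^2\end{pmatrix},
\qquad\text{so that}\qquad
\xi\cdot N(x)\xi'=[x,\xi]\,[x,\xi'].
\]
If $x\ne0$, the symmetric matrices which annihilate $x$ are exactly the multiples of $N(x)$. For symmetric matrices, $S<S'$ means that $S'-S$ is positive definite.

Vectors of $\V=\bR^2\oplus\bR^2$ are written in bold, and $\V$ carries the symplectic form
\[
\w\big((x,y),(x',y')\big)=y\cdot x'-x\cdot y'.
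\]
A \emph{Lagrangian} is a plane on which $\w$ vanishes. One example is $L_\infty=0\oplus\bR^2$. The Lagrangians transverse to $L_\infty$ are the graphs $\Gamma(S)=\{(x,Sx):x\in\bR^2\}$ of symmetric matrices. We have
\begin{equation}\label{eq:graphs}
\w\big((x,Sx),(x',S'x')\big)=x\cdot(S-S')x',
\end{equation}
and $\Gamma(S)$ is transverse to $\Gamma(S')$ exactly when $S-S'$ is invertible.

\section{Legendrian polygons}\label{sec:polygons}

Throughout, $n\ge4$. Call a pair of integers $(i,j)$ a \emph{diagonal} if $2\le j-i\le n-2$.

\begin{defn}
A \emph{Legendrian $n$-gon} is given by a sign $\epsilon=\pm1$ and a sequence $(\vec v_i)_{i\in\bZ}$ in $\V$ with $\vec v_{i+n}=\epsilon\vec v_i$, such that each $L_i=\Span(\vec v_i,\vec v_{i+1})$ is a Lagrangian. Its $i$-th \emph{edge} is the image in $\Proj(\V)$ of the segment from $\vec v_i$ to $\vec v_{i+1}$. The representatives $\vec v_1,\dots,\vec v_n$ may be rescaled by positive numbers, or all multiplied by $-1$, without changing the polygon.

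The polygon is \emph{generic} if $\w(\vec v_i,\vec v_j)\ne0$ and $L_i\cap L_j=0$ for every diagonal $(i,j)$. The moduli space $\Pol_n$ is the quotient of the space of generic sequences by $\Sp(\V)$ and by positive rescalings, with the quotient topology.
\end{defn}

Two points of $\Proj(\V)$ are \emph{incident} if they are orthogonal for $\w$, that is, if they lie in a common Lagrangian.

\begin{defn}
A Legendrian polygon is \emph{transverse} if two points on non-adjacent edges are never incident, unless they are consecutive vertices.
\end{defn}

The exception is unavoidable, since consecutive vertices are always incident. It is left implicit in \cite{BK}.

\begin{lem}\label{lem:sign}
A generic polygon is transverse if and only if $\w(\vec v_i,\vec v_j)$ has the same sign for all diagonals $(i,j)$. In that case $\epsilon=-1$.
\end{lem}
\begin{proof}
For a diagonal $(i,j)$, consider on $[0,1]^2$ the function
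\[
f(s,t)=\w\big((1-s)\vec v_i+s\vec v_{i+1},\,(1-t)\vec v_j+t\vec v_{j+1}\big).
\]
By genericity, $f$ vanishes at a corner only when that corner is a pair of consecutive vertices, which can happen only at $(1,0)$ and $(0,1)$. Transversality says that $f$ has no other zero. If so, the nonzero corner values have one sign, since a square with some corners removed is connected. The converse holds because $f(s,t)$ is a convex combination of the corner values which, away from $(1,0)$ and $(0,1)$, gives positive weight to $f(0,0)$ or $f(1,1)$.

Any two diagonals are linked by a chain of diagonals in which successive ones are corners of a common square. This proves the equivalence. Finally, $(1,3)$ and $(3,n+1)$ are diagonals and $\w(\vec v_3,\vec v_{n+1})=-\epsilon\,\w(\vec v_1,\vec v_3)$, so a common sign forces $\epsilon=-1$.
\end{proof}

When the common sign is positive, the polygon is called \emph{positive-transverse}. If $\epsilon=-1$, then $\w(\vec v_j,\vec v_{i+n})=\w(\vec v_i,\vec v_j)$, so it suffices to test the diagonals with $1\le i<j\le n$.

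Let $A,B,C$ be pairwise transverse Lagrangians, and split each $\vec w\in B$ as $\vec w_A+\vec w_C$ along $\V=A\oplus C$. The quadratic form $\vec w\mapsto\w(\vec w_C,\vec w_A)$ on $B$ is nondegenerate. The \emph{Maslov index} $\M(A,B,C)$ is $1$, $0$ or $-1$ according as this form is positive definite, indefinite or negative definite. It is invariant under $\Sp(\V)$, and locally constant on pairwise transverse triples because the form varies continuously.

\begin{defn}
A generic transverse polygon has \emph{decreasing curvature} if $\M(L_i,L_j,L_k)=1$ whenever $1\le i<j<k\le n$ label pairwise non-adjacent edges. We denote by $\Pol_n^{>0}\subset\Pol_n$ the set of positive-transverse polygons with decreasing curvature.
\end{defn}

\begin{lem}\label{lem:maslov}
Let $S,S',S''$ be symmetric matrices, with $S'-S$ invertible.
\begin{enumerate}
\item $\M(\Gamma(S),\Gamma(S'),L_\infty)=1$ if and only if $S<S'$.
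\item If $S<S'<S''$, then $\M(\Gamma(S),\Gamma(S'),\Gamma(S''))=1$.
\end{enumerate}
\end{lem}
\begin{proof}
The splitting $(x,S'x)=(x,Sx)+(0,(S'-S)x)$ shows that the quadratic form in (1) is $x\cdot(S'-S)x$. For (2), let $\tau$ go from $0$ to $+\infty$. The Lagrangian $\Gamma(S''+\tau I)$ stays transverse to $\Gamma(S)$ and $\Gamma(S')$ and tends to $L_\infty$, so (1) applies.
\end{proof}

\section{Circular polygons and their normal form}\label{sec:circles}

\subsection{Lie circle geometry}
We recall the classical correspondence through which the moduli space of circular polygons is defined. See \cite{Cec} for an account in terms of $\SO(3,2)$, and \cite[Section 4]{BK} for the symplectic notation. The co-oriented contact elements of the sphere are identified with the points of $\Proj(\V)$. Co-oriented circles, including those of radius zero, correspond to Lagrangians, and two circles are tangent when their Lagrangians intersect nontrivially. The group generated by M\"obius transformations and radial translations becomes $\PSp(\V)$.

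Thus circular $n$-gons are Legendrian $n$-gons, and the moduli space in Theorem \ref{thm:main} is $\Pol_n$. A self-intersection is a circle of radius zero touching two non-adjacent arcs, where a collapsed arc between them does not count. Since the group is transitive on circles, simple means transverse. From here on we need only the definitions of Section \ref{sec:polygons}.

\subsection{In coordinates}
A \emph{datum} $(x,m)$ consists of vectors $x_2,\dots,x_{n-1}\in\bR^2$, with $x_2\in\bR e_1$ and $x_{n-1}\in\bR e_2$, and of real numbers $m_3,\dots,m_{n-2}$. Given a datum, set
\[
S_j=\sum_{2<l\le j}m_lN(x_l)\qquad(2\le j\le n-2),
\]
so that $S_2=0$. Define a sequence $P(x,m)$ with $\epsilon=-1$ by
\[
\vec v_1=(0,e_2),\qquad
\vec v_2=(x_2,0),\qquad
\vec v_j=(x_j,S_{j-1}x_j)\quad(3\le j\le n-1),\qquad
\vec v_n=(0,-e_1).
\]
Since $N(x_j)x_j=0$, both $\vec v_j$ and $\vec v_{j+1}$ lie in $\Gamma(S_j)$ for $2\le j\le n-2$. Directly from the definition of $\w$,
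\begin{equation}\label{eq:x}
x_j=\big(\w(\vec v_j,\vec v_n),\,\w(\vec v_1,\vec v_j)\big)\qquad(2\le j\le n-1).
\end{equation}
By \eqref{eq:graphs} we have $\w(\vec v_i,\vec v_j)=-x_i\cdot(S_{j-1}-S_i)x_j$ for $2\le i<j\le n-1$, that is,
\begin{equation}\label{eq:key}
\w(\vec v_i,\vec v_j)=\sum_{i<l<j}m_l\,[x_i,x_l]\,[x_l,x_j].
\end{equation}
In particular, consecutive vectors of $P(x,m)$ are orthogonal, and
\begin{equation}\label{eq:m}
\w(\vec v_{l-1},\vec v_{l+1})=m_l\,[x_{l-1},x_l]\,[x_l,x_{l+1}]\qquad(3\le l\le n-2).
\end{equation}

\begin{lem}\label{lem:normal}
Every generic sequence $(\vec v_i)$ with $\epsilon=-1$ is carried by an element of $\Sp(\V)$ to some $P(x,m)$. The datum is unique and depends continuously on the products $\w(\vec v_i,\vec v_j)$.
\end{lem}
\begin{proof}
Since $L_2$ is transverse to $L_n$, the basis $(-\vec v_n,\vec v_1)$ of $L_n$ and its dual basis in $L_2$ form a symplectic basis of $\V$. So we may assume that $\vec v_1=(0,e_2)$, $\vec v_n=(0,-e_1)$ and $L_2=\Gamma(0)$. Let $x_j$ be the first component of $\vec v_j$. Then \eqref{eq:x} holds, whence $x_2\in\bR e_1$, $x_{n-1}\in\bR e_2$, and $x_j\neq0$ for $2\le j\le n-1$.

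For $2\le j\le n-2$, the Lagrangian $L_j$ is transverse to $L_n=L_\infty$, so it is a graph $\Gamma(S_j)$. For $3\le l\le n-2$, the vector $\vec v_l$ lies in $L_{l-1}\cap L_l$. Hence $S_l-S_{l-1}$ annihilates $x_l$ and equals $m_lN(x_l)$ for some $m_l$. The sequence is therefore $P(x,m)$. The datum is recovered from \eqref{eq:x} and \eqref{eq:m}, where the left side of \eqref{eq:m} is nonzero by genericity.
\end{proof}

\section{Positivity}\label{sec:positivity}

\subsection{Positive data}

\begin{defn}
A datum is \emph{positive} if all $m_l>0$, the vectors $x_2$ and $x_{n-1}$ are positive multiples of $e_1$ and $e_2$, and $x_3,\dots,x_{n-2}$ lie in the open first quadrant with strictly increasing slopes. In particular, $[x_i,x_j]>0$ for all $i<j$.
\end{defn}

\begin{prop}\label{prop:necessary}
Let $P(x,m)$ be generic and transverse, with decreasing curvature. If $n\le5$, assume also that it is positive-transverse. Then it is positive-transverse and $(x,m)$ is positive.
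\end{prop}
\begin{proof}
Let $\sigma=\pm1$ be the common sign of Lemma \ref{lem:sign}. By \eqref{eq:x}, the vectors $\sigma x_2$ and $\sigma x_{n-1}$ are positive multiples of $e_1$ and $e_2$, and the other $\sigma x_l$ lie in the open first quadrant. This settles the case $n=4$, so let $n\ge5$. Whatever $\sigma$ is, $[x_2,x_l]>0$ and $[x_l,x_{n-1}]>0$ for $3\le l\le n-2$. By \eqref{eq:key},
\begin{equation}\label{eq:long}
\w(\vec v_2,\vec v_{n-1})=\sum_{l=3}^{n-2}m_l\,[x_2,x_l]\,[x_l,x_{n-1}].
\end{equation}

If $n=5$, then $\sigma=1$ and \eqref{eq:long} gives $m_3>0$. If $n\ge6$, apply Lemma \ref{lem:maslov}(1) to $L_{l-1},L_{l+1},L_n$ for $3\le l\le n-3$. It shows that
\[
S_{l+1}-S_{l-1}=m_lN(x_l)+m_{l+1}N(x_{l+1})
\]
is positive definite. Evaluating this form at $x_{l+1}$ and at $x_l$ gives $m_l>0$ and $m_{l+1}>0$. So all the weights are positive, and \eqref{eq:long} gives $\sigma=1$.

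In both cases, \eqref{eq:m} now shows that $[x_{l-1},x_l]$ and $[x_l,x_{l+1}]$ have the same sign for $3\le l\le n-2$. As $[x_2,x_3]>0$, all these determinants are positive, so the slopes increase.
\end{proof}

\begin{prop}\label{prop:sufficient}
If $(x,m)$ is positive, then $P(x,m)$ is a generic, positive-transverse polygon with decreasing curvature.
\end{prop}
\begin{proof}
By \eqref{eq:x} and \eqref{eq:key}, $\w(\vec v_i,\vec v_j)>0$ for every diagonal. Consecutive vectors are independent, because $\vec v_{i-1}$ is orthogonal to $\vec v_i\neq0$ but not to $\vec v_{i+1}$. So $P(x,m)$ is a Legendrian polygon, with $L_n=L_\infty$ and $L_j=\Gamma(S_j)$ for $2\le j\le n-2$.

For $\tau>0$, extend the list of matrices by
\[
S_1=-\tau N(x_2),\qquad S_{n-1}=S_{n-2}+\tau N(x_{n-1}).
\]
A difference $S_j-S_i$ with $j\ge i+2$ is a positive combination of at least two of the matrices $N(x_l)$, and the $x_l$ are pairwise independent. Hence
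\begin{equation}\label{eq:nested}
S_i<S_j\qquad(1\le i,\ \ i+2\le j\le n-1).
\end{equation}

We check that non-adjacent $L_i,L_j$ are transverse. For pairs involving neither $L_1$ nor $L_{n-1}$, this is either clear or given by \eqref{eq:nested}. Let $\vec w\in L_1\cap L_j$ with $3\le j\le n-2$. Then $\vec w=c\,(x_2,S_jx_2)$ for some $c\in\bR$, and by \eqref{eq:graphs}
\[
0=\w(\vec w,\vec v_2)=c\sum_{2<l\le j}m_l\,[x_l,x_2]^2,
\]
so $\vec w=0$. Likewise, if $\vec w\in L_{n-1}\cap L_j$ with $2\le j\le n-3$, then $\vec w=c\,(x_{n-1},S_jx_{n-1})$ and
\[
0=\w(\vec v_{n-1},\vec w)=c\sum_{j<l\le n-2}m_l\,[x_l,x_{n-1}]^2,
\]
so $\vec w=0$. Lastly, the first component of a vector in $L_1\cap L_{n-1}$ lies in $\bR x_2\cap\bR x_{n-1}=0$, so the vector lies in $\bR\vec v_1\cap\bR\vec v_n=0$. The polygon is therefore generic, and it is positive-transverse by Lemma \ref{lem:sign}.

Now let $i<j<k$ label pairwise non-adjacent edges. If $k=n$, then $2\le i<j\le n-2$, and $\M(L_i,L_j,L_k)=1$ by \eqref{eq:nested} and Lemma \ref{lem:maslov}(1). If $k<n$, then $\M(\Gamma(S_i),\Gamma(S_j),\Gamma(S_k))=1$ for every $\tau$, by \eqref{eq:nested} and Lemma \ref{lem:maslov}(2). The plane $\Gamma(S_1)$ is spanned by $\vec v_2$ and $(e_2,S_1e_2)$, and the line through the second vector tends to $\bR\vec v_1$ as $\tau\to+\infty$. So $\Gamma(S_1)\to L_1$. Similarly, $\Gamma(S_{n-1})$ is spanned by $\vec v_{n-1}$ and $(e_1,S_{n-1}e_1)$, and tends to $L_{n-1}$. The limiting triple $(L_i,L_j,L_k)$ is pairwise transverse, so its index is also $1$.
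\end{proof}

\subsection{The positive component}
For $n\ge5$, let
\[
\Delta_n=\big\{(t_4,\dots,t_{n-2},m_4,\dots,m_{n-2}) : 1<t_4<\dots<t_{n-2},\ \text{all } m_l>0\big\},
\]
a single point when $n=5$. This is a nonempty convex open subset of $\bR^{2(n-5)}$, hence an open ball. Each of its points gives a positive datum
\begin{equation}\label{eq:gauge}
x_2=(1,0),\quad x_3=(1,1),\quad x_l=(1,t_l)\ \ (4\le l\le n-2),\quad x_{n-1}=(0,1),\quad m_3=1.
\end{equation}
By Proposition \ref{prop:sufficient}, taking the class of $P(x,m)$ defines a continuous map $\Phi:\Delta_n\to\Pol_n^{>0}$.

\begin{thm}\label{thm:cell}
For every $n\ge4$, the set $\Pol_n^{>0}$ is a connected component of $\Pol_n$. It is a point if $n=4$, and $\Phi$ is a homeomorphism if $n\ge5$.
\end{thm}
\begin{proof}
On the space of generic sequences, the signs of the products $\w(\vec v_i,\vec v_j)$ along diagonals and the Maslov indices of non-adjacent edges are locally constant. By Lemma \ref{lem:sign}, $\Pol_n^{>0}$ is therefore open and closed in $\Pol_n$. The first assertion thus follows from the second.

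By Lemma \ref{lem:normal} and Propositions \ref{prop:necessary} and \ref{prop:sufficient}, the points of $\Pol_n^{>0}$ are exactly the classes of the $P(x,m)$ with $(x,m)$ positive. If $n=4$, rescaling $\vec v_2$ and $\vec v_3$ gives $x_2=e_1$ and $x_3=e_2$, so there is one class.

Let $n\ge5$, and take any sequence representing a point of $\Pol_n^{>0}$. Multiply $\vec v_n$ by some $\lambda>0$. By \eqref{eq:x}, the vectors $x_j$ have the form \eqref{eq:gauge} exactly when
\[
\w(\vec v_j,\vec v_n)=1\quad(2\le j\le n-2),\qquad
\w(\vec v_1,\vec v_3)=1,\qquad
\w(\vec v_1,\vec v_{n-1})=1.
\]
These equations determine, in turn, positive scale factors for $\vec v_2,\dots,\vec v_{n-2}$, for $\vec v_1$, and for $\vec v_{n-1}$. The factor for $\vec v_1$ is proportional to $\lambda$, and the others to $\lambda^{-1}$. So the resulting $x_j$ do not depend on $\lambda$, while by \eqref{eq:m} the weights are proportional to $\lambda^{-2}$. Exactly one $\lambda$ gives $m_3=1$.

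Hence exactly one positive rescaling of the sequence has a datum of the form \eqref{eq:gauge}. The scale factors, and so this datum, are continuous functions of the products $\w(\vec v_i,\vec v_j)$. The datum is unchanged if we first rescale the sequence or act by $\Sp(\V)$. It therefore defines a continuous map $\Pol_n^{>0}\to\Delta_n$, which is inverse to $\Phi$ by Lemma \ref{lem:normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge6$. By Lemmas \ref{lem:sign} and \ref{lem:normal} and Proposition \ref{prop:necessary}, a generic simple $n$-gon with decreasing curvature is positive-transverse. So these polygons form the set $\Pol_n^{>0}$, and Theorem \ref{thm:cell} applies.
\end{proof}

\begin{example}
For $n=6$, the component consists of the hexagons whose vertices are the columns of
\[
\begin{pmatrix}
0&1&1&1&0&0\\
0&0&1&t&1&0\\
0&0&0&1-t&-1-mt&-1\\
1&0&0&t-1&1+m&0
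\end{pmatrix},
\qquad t>1,\quad m>0.
\]
\end{example}

\begin{rmk}
The coordinates have a Euclidean meaning. One can set up Lie's correspondence so that the graph of
$\left(\begin{smallmatrix}c-b&a\\a&c+b\end{smallmatrix}\right)$
is the circle with center $(a,b)$ and signed radius $c$. For $x=(\cos\phi,\sin\phi)$, adding $2rN(x)$ to this matrix increases the radius by $r$ and moves the center by $r(-\sin2\phi,\cos2\phi)$. For a positive datum, the centers of the circles $L_2,\dots,L_{n-2}$ are therefore the vertices of a convex polygonal path, and the corresponding arcs are traced by a string unwinding from it. The slopes record the directions of the sides of this path, and the weights determine their lengths.
\end{rmk}

\begin{thebibliography}{EHK+14}

\bibitem[BJT21]{BJT}
G.~Bor, C.~Jackman and S.~Tabachnikov,
\emph{Variations on the Tait--Kneser theorem},
Math. Intelligencer \textbf{43} (2021), no.~3, 8--14.

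\bibitem[BK26]{BK}
J.-P. Burelle and R.~T. Kirk,
\emph{Piecewise circular curves and positivity},
Ann. Inst. Fourier, online first (2026), doi:10.5802/aif.3764.
Statements, numbering and the description of the proof refer to the preprint arXiv:2108.08680 (2021).

\bibitem[Cec08]{Cec}
T.~E. Cecil,
\emph{Lie sphere geometry}, second edition,
Universitext, Springer, New York, 2008.

\bibitem[CO19]{CO}
C.~H. Conley and V.~Ovsienko,
\emph{Lagrangian configurations and symplectic cross-ratios},
Math. Ann. \textbf{375} (2019), 1105--1145.

\bibitem[EHK+14]{EHK}
H.~Elvang, Y.-t. Huang, C.~Keeler, T.~Lam, T.~M. Olson, S.~B. Roland and D.~E. Speyer,
\emph{Grassmannians for scattering amplitudes in 4d $\mathcal N=4$ SYM and 3d ABJM},
arXiv:1410.0621 (2014).

\bibitem[FG06]{FG}
V.~Fock and A.~Goncharov,
\emph{Moduli spaces of local systems and higher Teichm\"uller theory},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

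\bibitem[Hod13]{Hod}
A.~Hodges,
\emph{Eliminating spurious poles from gauge-theoretic amplitudes},
J. High Energy Phys. (2013), no.~5, 135.

\bibitem[Lus94]{Lus}
G.~Lusztig,
\emph{Total positivity in reductive groups},
in Lie theory and geometry, Progr. Math. \textbf{123}, Birkh\"auser, Boston, 1994, 531--568.

\bibitem[MG19]{MG}
S.~Morier-Genoud,
\emph{Symplectic frieze patterns},
SIGMA \textbf{15} (2019), paper 089.

\bibitem[Tai96]{Tait}
P.~G. Tait,
\emph{Note on the circles of curvature of a plane curve},
Proc. Edinburgh Math. Soc. \textbf{14} (1896).

\bibitem[TW20]{TW}
A.~Tamburelli and M.~Wolf,
\emph{Planar minimal surfaces with polynomial growth in the $\mathrm{Sp}(4,\mathbb R)$-symmetric space},
arXiv:2002.07295 (2020).

\end{thebibliography}

\end{document}
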